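# Optimal sampling for target measure diffusion maps in the rare-event regime

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the target measure diffusion map (TMDmap) of Banisch et al. approximates transition rates and low-lying eigenvalues of overdamped Langevin dynamics with a *relative* error that is uniform in the temperature. These quantities may be exponentially small in the inverse temperature $\beta$. The potential $V$ needs a bounded Hessian, but its critical set is arbitrary. On a $d$-dimensional manifold, the required number of points is governed by
$$N_\beta(V)=\int(\beta^{-1}+|\nabla V|^2)^{-d/2}dx,$$
and the optimal sampling density is proportional to the integrand. For a Morse potential, $O(\log\beta)$ well-placed points suffice, whereas uniform sampling needs at least order $\beta^{d/2}$ points and Gibbs sampling needs exponentially many. We also prove a matching lower bound for each individual potential: a deterministic algorithm that reliably finds the low-lying spectrum must evaluate $V$ at order $N_\beta(V)$ points. Thus TMDmap with adapted sampling is optimal up to a constant factor, for every landscape and at every temperature.

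**Keywords.** Target measure diffusion map, committor, transition rate, metastability, optimal sampling, sample complexity

## 1 Introduction

Diffusion maps [10] turn a point cloud into a Markov chain that imitates a diffusion. In chemical physics, the diffusion of interest is often the overdamped Langevin dynamics
$$dX_t=-\nabla V(X_t)\,dt+\sqrt{2\beta^{-1}}\,dW_t$$
on a compact $d$-dimensional manifold $\mathcal M$. Its generator and invariant density are
$$\mathcal L=\beta^{-1}\Delta-\nabla V\cdot\nabla,\qquad \mu=Z^{-1}e^{-\beta V}.$$
TMDmap [4] reweights a Gaussian kernel of bandwidth $\epsilon$ so that the chain approximates $\mathcal L$ even when the $n$ data points come from a density $\rho\neq\mu$. The user is therefore free to choose $\rho$.

### 1.1 Rare events and the choice of sampling density

This freedom matters when $\beta$ is large. Transitions between two metastable sets $A$ and $B$ then pass through regions that $\mu$ almost never visits. One wants the transition rate $\nu$, the committor $q$ in those regions, and the small eigenvalues $\lambda_k$ of $-\mathcal L$. The rate and these eigenvalues are typically exponentially small, so only their relative errors are meaningful.

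Following experiments in [14], Sule, Evans and Cameron [22] asked which sampling density is optimal. They computed the leading error prefactors at a fixed temperature and found that these favor quasi-uniform sampling. Their bounds are absolute, and the constants involve derivatives of $\mu$ and a mean exit time, which can grow exponentially with $\beta$. Such bounds do not decide whether TMDmap avoids the exponential cost of rare events, or how to sample at low temperature.

### 1.2 The goal of this work and summary of main results

Our goal is to answer both questions for the unmodified TMDmap. Define
$$\ell(x)=\big(\beta^{-1}+|\nabla V(x)|^2\big)^{1/2},\qquad N_\beta(V)=\int_{\mathcal M}\ell^{-d}\,dx,\qquad D(\rho)=\max_{\mathcal M}\frac{\ell^{-d}}{\rho}.$$
Let $\nu_n$, $q_n$ and $\lambda_k^{(n)}$ be the rate, committor and eigenvalues of the TMDmap chain. Let $Sq_n$ be the kernel interpolant of $q_n$, and let $\sigma$ be the probability measure proportional to $|\nabla q|^2\mu\,dx$. Definitions are in Section 2 and assumptions in Section 3.1.

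**1. The relative error is uniform in the temperature.**

**Theorem 1.1 (The total relative error).** *Let Assumptions 1 and 2 hold and fix $p\ge0$. There are constants $c,C>0$, independent of $\beta,\epsilon,n$ and depending on $V,\rho$ only through the bound $\Lambda$ in the assumptions, with the following property. Draw $n\geq2$ points i.i.d. from $\rho$, and suppose that*
$$\alpha:=\beta\epsilon+\sqrt{\frac{D(\rho)\log n}{n(\beta\epsilon)^{d/2}}}\le c .$$
*Then, with probability at least $1-n^{-3}$:*

*(a) If $A$ and $B$ satisfy Assumption 3, then*
$$\Big|\frac{\nu_n}{\nu}-1\Big|+\int|Sq_n-q|^2\,d\sigma\le C\Big(\alpha+\beta^{-p}\sqrt{\epsilon\log(1/\epsilon)}\Big).\tag{1.1}$$

*(b) If $n(\beta\epsilon)^d\ge C\,D(\rho)\log n$, then*
$$|\lambda_k^{(n)}-\lambda_k|\le C\alpha\,\lambda_k\quad\text{for every $k$ with }\min(\lambda_k,\lambda_k^{(n)})\le\Lambda.\tag{1.2}$$

The last term in (1.1) comes from the boundaries of $A$ and $B$, and decays faster than any prescribed power of $\beta$. Degenerate saddles, plateaus, entropic barriers and any number of intermediate wells are allowed. The potential may depend on $\beta$.

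**2. The optimal density is explicit, and it is not uniform.** Integrating $D(\rho)\rho\ge\ell^{-d}$ gives $D(\rho)\ge N_\beta(V)$, with equality only for
$$\rho_*\propto\big(\beta^{-1}+|\nabla V|^2\big)^{-d/2}.$$
This density requires no knowledge of the committor or the saddles. Balancing the two terms of $\alpha$ gives $\alpha\asymp(N_\beta(V)\log n/n)^{2/(d+4)}$. A deterministic cloud, built from a net of variable radius, reaches any fixed accuracy with $O(N_\beta(V))$ evaluations of $V$ and $\nabla V$ in total (Theorem 3.3).

**3. No algorithm does better.** For every $V$, any deterministic method that reliably finds the low-lying spectrum needs order $N_\beta(V)$ evaluations (Theorem 3.4). For the rate alone, Theorem 3.5 gives lower bounds that also cover randomized methods. For a Morse potential with a global minimum in $A$, the number of points needed for a fixed relative accuracy in $\nu$ is as follows, up to constants.

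| Sampling | Necessary for any method | Sufficient for TMDmap |
|---|---|---|
| Gibbs density | $e^{c\beta}$ | not studied here |
| uniform density | $\beta^{d/2}$ | $\beta^{d/2}\log\beta$ |
| adapted to $V$ | $\log\beta$ | $\log\beta$ |

The proof cannot rely on pointwise consistency, because away from the critical set the optimal cloud may be far sparser than the bandwidth. We show instead that local errors as large as $\exp(c\beta|\nabla V|^2)$ are harmless: one step of gradient descent, applied to a trial function, pays for all of them.

### 1.3 Related work

#### 1.3.1 Diffusion maps: theory

Spectral convergence for a fixed limiting operator is studied in [3, 8, 9, 15, 16, 23]. In particular, [16] obtains the rate $n^{-2/(d+4)}$, up to logarithms, for unnormalized graph Laplacians. Committors and finite volume schemes at a fixed temperature are treated in [11, 17, 22]. To our knowledge, no relative error bound uniform in $\beta$ was previously available for a diffusion map.

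We use the strategy of [8, 15], comparing Dirichlet forms through a discretization map and an interpolation map. Our Gaussian interpolation is related to the heat kernel interpolation of [9]. The weighted eigenfunction estimates follow Agmon's method [1].

#### 1.3.2 Metastability and adaptive sampling

Eyring–Kramers asymptotics are proved in [7, 18] for Morse potentials and in [5] for certain degenerate saddles. Analogues for random walks and lattices with step size of order $\beta^{-1}$ appear in [6, 12]. These results give formulas under structural hypotheses on $V$. Ours compare two models without computing the asymptotics of either.

Sampling schemes driven by the current committor estimate are developed in [19, 21]. Our lower bounds use the classical device of hiding a perturbation where no evaluation was made. The closest model for them is certified global optimization, whose cost is also an instance-dependent integral [2].

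## 2 Background

### 2.1 The TMDmap chain

Let $x_1,\dots,x_n\in\mathcal M$ and $k_\epsilon(x,y)=e^{-|x-y|^2/\epsilon}$, where $|\cdot|$ is the ambient Euclidean norm. A subscript $i$ denotes evaluation at $x_i$. Set
$$\omega_i=\frac{(\pi\epsilon)^{d/2}}{\sum_jk_\epsilon(x_i,x_j)},\qquad K_{ij}=\frac{k_\epsilon(x_i,x_j)}{(\pi\epsilon)^{d/2}}\,\omega_i\omega_j\sqrt{\mu_i\mu_j},\qquad m_i=\sum_jK_{ij}.$$
Then $P_{ij}=K_{ij}/m_i$ is the TMDmap Markov matrix of [4, 22]. It does not depend on $Z$. The approximation of $\mathcal L$ is
$$L_n=\frac4{\beta\epsilon}(P-I).$$
The continuous and discrete energies and norms are
$$\mathcal E(u)=\int|\nabla u|^2\mu,\quad \|u\|^2=\int u^2\mu,\qquad \mathcal E_n(v)=\frac2\epsilon\sum_{i,j}K_{ij}(v_i-v_j)^2,\quad\|v\|_n^2=\sum_im_iv_i^2 .$$
The eigenvalues $0=\lambda_0<\lambda_1\le\cdots$ of $-\mathcal L$ are the min–max values of $\beta^{-1}\mathcal E(u)/\|u\|^2$. Those of $-L_n$ are the min–max values of $\beta^{-1}\mathcal E_n(v)/\|v\|_n^2$. We put $\lambda_k^{(n)}=\infty$ for $k\ge n$.

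To extend a vector to $\mathcal M$, let $\tau=\epsilon/4$ and $G(x,y)=(2\pi\tau)^{-d/2}e^{-|x-y|^2/2\tau}$, and define
$$Y(y)=\sum_i\omega_i\sqrt{\mu_i}\,G(x_i,y),\qquad p_i(y)=\frac{\omega_i\sqrt{\mu_i}\,G(x_i,y)}{Y(y)},\qquad Sv=\sum_ip_iv_i.$$

### 2.2 Transition path theory

Call $u\in H^1(\mathcal M)$ *admissible* if $u=0$ on $A$ and $u=1$ on $B$. The committor $q$ minimizes $\mathcal E$ among admissible functions. The discrete committor $q_n$ minimizes $\mathcal E_n$ under the same constraints at the data points. Equivalently, $L_nq_n=0$ outside $A\cup B$. Both committors take values in $[0,1]$. The transition rates are [13, 20]
$$\nu=\beta^{-1}\mathcal E(q),\qquad \nu_n=\beta^{-1}\mathcal E_n(q_n)\Big/\sum_im_i .$$
The measure $d\sigma=|\nabla q|^2\mu\,dx/\mathcal E(q)$ describes the transition region. Under $\sigma$, the value of $q$ is uniform on $[0,1]$, and each isocommittor surface is weighted by the reactive flux.

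## 3 Results

### 3.1 Problem setup

The manifold $\mathcal M$ is a smooth, compact, connected submanifold of a Euclidean space, without boundary. We write $B(y,s)=\{x\in\mathcal M:|x-y|<s\}$. Fix $\Lambda\ge1$.

**Assumption 1.** We have $\beta\ge1$ and $V\in\mathcal V_\Lambda:=\{V\in C^2(\mathcal M):\|\nabla^2V\|_\infty\le\Lambda\}$.

**Assumption 2.** The density $\rho$ is positive and $C^2$, with $|\nabla\log\rho|\le\Lambda/\ell$ and $|\nabla^2\log\rho|\le\Lambda\beta$.

**Assumption 3.** The sets $A$ and $B$ are disjoint closures of nonempty smooth open sets. They are *trapping*: the outward normal derivative of $V$ is at least $1/\Lambda$ on their boundaries.

For a suitable $\Lambda$ independent of $\beta$, Assumption 2 holds for every fixed smooth positive density, and for $\rho_*$ if $V$ is a fixed $C^3$ function. In general, Theorem 3.3 supplies a smooth substitute for $\rho_*$. Assumption 3 holds, for example, for small geodesic balls around nondegenerate minima.

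Constants may depend on $\mathcal M,\Lambda,p,A,B$ and on the constant $C_1$ below. The symbols $\lesssim$, $\asymp$ and $O(\cdot)$ hide only such constants. We abbreviate
$$h=\sqrt\epsilon,\qquad\eta=\beta\epsilon,\qquad r=\sqrt\beta\,\ell=\sqrt{1+\beta|\nabla V|^2},\qquad \omega=\sum_i\omega_i\delta_{x_i}.$$

### 3.2 A deterministic error bound

**Definition.** A point cloud is *$(\alpha,\vartheta)$-regular*, with constant $C_1$, if the following hold for every $y\in\mathcal M$.

- **(R1)** If $h^j|\nabla^jf(x)|\le e^{-|x-y|/h}$ for all $x$ and $0\le j\le d+2$, then $\big|\int f\,d\omega-\int f\,dx\big|\le C_1\alpha\,r(y)^dh^d$.
- **(R2)** $\omega\big(B(y,h(1+\vartheta r(y)))\big)\ge h^d/C_1$.

Both conditions weaken as the force $|\nabla V|$ grows.

**Theorem 3.1 (Relative error on a regular cloud).** *There are $c,C>0$ with the following property. Under Assumption 1, let the cloud be $(\alpha,\vartheta)$-regular, with $\eta\le\alpha\le c$ and $\vartheta\le c$.*

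*(a) Under Assumption 3, the bound (1.1) holds.*

*(b) If $\vartheta\le c\sqrt\eta$, the bound (1.2) holds.*

### 3.3 Sampling

**Theorem 3.2 (Random clouds).** *Under Assumptions 1 and 2, let $\alpha_0^2=D(\rho)\log n/(n\eta^{d/2})$, with $n\ge2$. If $\eta+\alpha_0\le c$, then an i.i.d. cloud is $(\eta+\alpha_0,\,C\alpha_0^{2/d})$-regular with probability at least $1-n^{-3}$. The constant $C_1$ depends only on $\mathcal M$ and $\Lambda$.*

Theorems 3.1 and 3.2 imply Theorem 1.1. Indeed, the extra hypothesis in Theorem 1.1(b) says that $\alpha_0^{2/d}$ is at most a small multiple of $\sqrt\eta$.

**Theorem 3.3 (Adaptive clouds).** *Let Assumption 1 hold and let $\mathcal M$ be known.*

*(a) From $O(N_\beta(V))$ evaluations of $\nabla V$, one can construct a density with $D(\rho)\lesssim N_\beta(V)$ that satisfies Assumption 2 with a larger constant.*

*(b) For each tolerance $t>0$, a deterministic procedure using at most $C_tN_\beta(V)$ evaluations of $V$ and $\nabla V$ produces a TMDmap whose relative errors in (1.2) are at most $t$. Under Assumption 3, the left side of (1.1) is also at most $t$. The constant $C_t$ is polynomial in $1/t$.*

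### 3.4 Lower bounds

An algorithm knows $\mathcal M$ and $\beta$ and chooses its query points adaptively. A query returns $V$ and all its existing derivatives at that point. Computation is free.

**Theorem 3.4 (Optimality for every potential).** *For every $\Lambda$ there are $\Lambda'\geq\Lambda$ and $c>0$ such that the following holds for all $\beta\ge1$. Suppose that a deterministic algorithm, on every potential in $\mathcal V_{\Lambda'}$, returns each of the numbers $\min(\lambda_k,1)$ within a factor of $2$. Then it makes at least $cN_\beta(V)$ queries on every $V\in\mathcal V_\Lambda$.*

The procedure of Theorem 3.3(b), run for the class $\mathcal V_{\Lambda'}$, is such an algorithm. It matches this bound up to a constant.

**Theorem 3.5 (Lower bounds for the rate).** *Fix $V,A,B$ satisfying Assumptions 1 and 3. Suppose that the global minima of $V$ are nondegenerate and that one lies in $A$. There are $\Lambda'$ and $c>0$, which may depend on $V$, such that the following holds for large $\beta$.*

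*Suppose that a randomized method uses at most $n$ queries and returns $\nu$ within a factor of $2$, with probability at least $3/4$, for every potential in $\mathcal V_{\Lambda'}$ that agrees with $V$ near $\partial A\cup\partial B$. Then:*

*(a) $n\ge c\log\beta$.*

*(b) If the query points are i.i.d. from a fixed bounded density $\rho$, then $n\ge c\beta^{d/2}/\|\rho\|_\infty$.*

*(c) If the query points are i.i.d. from the Gibbs density of the input potential, then $n\ge e^{c\beta}$.*

## 4 Results: proofs

In Sections 4.1–4.5 the cloud satisfies the hypotheses of Theorem 3.1.

### 4.1 Local estimates

Given a base point $y$, write $z=|x-y|/h$ and $b=-\beta\nabla V(y)$. Geodesic and Euclidean distances on $\mathcal M$ are comparable, $|\nabla V|\lesssim1$, and $|\nabla\ell|\le\Lambda$. Hence $1\le r\lesssim\sqrt\beta$, and for all $x$,
$$\log\frac{\mu(x)}{\mu(y)}=b\cdot(x-y)+O(\eta z^2),\qquad h|b|\le\sqrt\eta\,r(y),\qquad |r(x)-r(y)|\lesssim\sqrt\eta\,z.\tag{4.1}$$
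Any two points of $B(y,h)$ satisfy $k_\epsilon\ge e^{-4}$. Therefore, for every cloud,
$$\omega(B(y,h))\lesssim h^d.\tag{4.2}$$
Define the local error
$$\zeta=\alpha r^\kappa,\qquad\kappa=2p+d+2.$$
It dominates both $\eta r^2$ and $\alpha r^d$.

Call $f\ge0$ a *kernel at $y$* if
$$h^j|\nabla^jf|\lesssim h^{-d}e^{-cz^2}\ \ (j\le d+2),\qquad\int f\,dx=1+O(h^2),\qquad\int(x-y)f\,dx=O(h^2).$$
Kernels $f(x,x')$ in two variables are defined in the same way, with envelope $h^{-2d}e^{-c(z^2+z'^2)}$.

We verify the moment conditions by parity. Write $\mathcal M$ near $y$ as a graph over $T_y\mathcal M$ and rescale the integration variables by $h$. Each integrand used below is then smooth in $h$, has Gaussian decay, and is unchanged when $h$ and all integration variables change sign. Its term of order $h$ is therefore odd, so its integral equals the flat value plus $O(h^2)$. Its first moments vanish in the flat case, so they are $O(h^2)$. In particular,
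$$(\pi\epsilon)^{-d/2}k_\epsilon(x,y),\qquad G(x,y),\qquad \tau^{-1}(\xi\cdot(x-y))^2G(x,y)$$
are kernels at $y$, for any unit vector $\xi\in T_y\mathcal M$.

**Lemma 4.1.** *Let $f$ be a kernel at $y$ and $\theta\in\{\frac12,1\}$. Then $I=\int f\,(\mu/\mu(y))^\theta d\omega$ satisfies $I\lesssim e^{C\eta r(y)^2}$. If $\zeta(y)\le1$, then $I=1+O(\zeta(y))$. The same holds for two-variable kernels, with one factor $(\mu/\mu(y))^\theta d\omega$ in each variable.*

*Proof.* Write $r=r(y)$. The first bound follows from (4.1), (4.2) and
$$\sqrt\eta\,rz+C\eta z^2-cz^2\le C'\eta r^2-cz^2/2.$$
If $\zeta(y)\le1$, then $h|b|\le1$ and
$$(\mu(x)/\mu(y))^\theta=1+\theta b\cdot(x-y)+O(\eta r^2e^{cz^2/2}).$$
By (4.2), the remainder contributes $O(\eta r^2)$. In the other terms, (R1) replaces $d\omega$ by $dx$ at cost $O(\alpha r^d)$. The resulting integral is $1+O(h^2+|b|h^2)=1+O(\eta r)$. For two variables, apply (R1) to each in turn. ∎

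Fix $c_0>0$ so small that, on $\mathcal G=\{\zeta\le c_0\}$, the errors $O(\zeta)$ in Lemma 4.1 are at most $\frac12$ for the kernels used in this paper. We also require $\zeta\le1$ within distance $2h$ of $\mathcal G$.

**Lemma 4.2.** *Every $u\in H^1(\mathcal M)$ satisfies*
$$\|ru\|^2\lesssim\|u\|^2+\beta^{-1}\mathcal E(u).\tag{4.3}$$
*If $u$ lies in the span of the eigenfunctions with eigenvalue at most $2\Lambda$, then $\|r^ku\|\le C_k\|u\|$ for every integer $k\ge0$.*

*Proof.* Integration by parts gives
$$\beta\int|\nabla V|^2u^2\mu=\int(u^2\Delta V+2u\nabla u\cdot\nabla V)\mu,$$
and Young's inequality yields (4.3). For $\varphi=r^k$,
$$\beta^{-1}\mathcal E(\varphi u)=-\int\varphi^2u\,(\mathcal Lu)\,\mu+\beta^{-1}\int u^2|\nabla\varphi|^2\mu\le\|\varphi u\|\,\|\varphi\mathcal Lu\|+C_k\|\varphi u\|^2.$$
Let $A_k$ be the supremum of $\|r^ku\|/\|u\|$ over the span. The operator $\mathcal L$ preserves the span and has norm at most $2\Lambda$ on it. Applying (4.3) to $\varphi u$ gives $A_{k+1}\le C_kA_k$, and $A_0=1$. ∎

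### 4.2 The descent map

For a small constant $a_0$ and a large constant $C_2$, define
$$a=\frac{a_0\,\zeta}{c_0+\zeta},\qquad\Phi(x)=\exp_x\big(-a(x)\nabla V(x)\big),\qquad W=\exp\big(C_2a+ar^2/8\big).$$
On $\mathcal G$ we have $a\asymp\zeta$, and off $\mathcal G$ we have $a\ge a_0/2$. So, for $C_2$ large and $\eta,\vartheta$ small,
$$F\le1+C\zeta\ \text{ on }\mathcal G\quad\text{and}\quad F\le Ce^{C(\eta+\vartheta^2)r^2}\ \text{ on }\mathcal M\quad\Longrightarrow\quad F\le W.\tag{4.4}$$
The weight $W$ will bound the discretization errors. It can be exponentially large in $\beta$, but composing with $\Phi$ removes it at cost $O(\alpha)$.

**Lemma 4.3 (Descent).** *If $a_0$ is small, depending only on $\mathcal M,\Lambda,\kappa$, then $\Phi$ is a $C^1$ diffeomorphism. With $J=|\det D\Phi|$,*
$$\max(W,W\circ\Phi)\,\max(1,\|D\Phi\|^2)\,\mu\le(1+C\alpha)\,e^{-ar^2/4}\,(\mu\circ\Phi)J,\tag{4.5}$$
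$$\mu\ge e^{-Car^2}(\mu\circ\Phi)J.\tag{4.6}$$

*Proof.* Since $|\nabla a|\le\kappa\Lambda a/\ell$ and $|\nabla V|\le\ell$, the field $a\nabla V$ and its derivative are $O(a)$. Thus $\Phi$ is $C^1$-close to the identity and is a diffeomorphism. The singular values of $D\Phi$ are $1+O(a)$. Taylor's formula along the geodesic gives
$$\frac{\mu\circ\Phi}{\mu}=\exp\big(a(r^2-1)(1+O(a))\big).$$
This proves (4.6), and also
$$(\mu\circ\Phi)J\ge e^{ar^2/2-Ca}\max(1,\|D\Phi\|^2)\,\mu.$$

The displacement is at most $a\ell$, so $r\circ\Phi=(1+O(a))r$. For small $a_0$, it follows that
$$\max(W,W\circ\Phi)\le\exp(2C_2a+3ar^2/16).$$
To obtain (4.5), it remains to check that $a(C'-r^2/16)\lesssim\alpha$. The left side is positive only where $r$ is bounded, and there $a\lesssim\alpha$. ∎

Changing variables in (4.5) gives
$$\int W|\nabla(u\circ\Phi)|^2\mu\le(1+C\alpha)\mathcal E(u),\qquad \mathcal E(u\circ\Phi)\le(1+C\alpha)\int W^{-1}|\nabla u|^2\mu,\tag{4.7}$$
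as well as $\int W\mu\le1+C\alpha$. Since $ar^2\lesssim\alpha r^{\kappa+2}$, (4.6) gives, for any fixed $C'\ge0$,
$$\int(1-C'\zeta)_+(u\circ\Phi)^2\mu\ge\int(1-C\alpha r^{\kappa+2})_+u^2\mu.\tag{4.8}$$

### 4.3 Comparison of the Dirichlet forms

**Lemma 4.4 (Interpolation).** *Every $v\in\mathbb R^n$ satisfies*
$$\int W^{-1}|\nabla Sv|^2\mu\le\mathcal E_n(v),\tag{4.9}$$
$$\|(Sv)\circ\Phi\|^2\ge\sum_i(1-C\alpha r_i^{\kappa+2})_+m_iv_i^2-C\epsilon\,\mathcal E_n(v).\tag{4.10}$$

*Proof.* We first claim that, for every point $w$ of the ambient space,
$$\int_{\mathcal M}e^{-|y-w|^2/\tau}dy\le(1+C\tau)(\pi\tau)^{d/2}.$$
Let $w_0\in\mathcal M$ be nearest to $w$, and let $t=|w-w_0|$. Then $|y-w|^2\ge t^2+(1-Ct)|y-w_0|^2$. If $t\le1/2C$, the integral is at most $(1+C\tau)(\pi\tau)^{d/2}e^{C't-t^2/\tau}$, and $C't-t^2/\tau\lesssim\tau$. For larger $t$ it is exponentially small in $1/\tau$. This proves the claim.

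Now
$$G(x,y)G(x',y)=(2\pi\tau)^{-d}k_\epsilon(x,x')\,e^{-|y-(x+x')/2|^2/\tau}.$$
Write $\operatorname{Var}_y$ and $\operatorname{Cov}_y$ for variance and covariance under the weights $p_i(y)$. The claim gives
$$\int Y^2p_ip_j\,dy\le(1+C\epsilon)K_{ij},\qquad\frac1\tau\int Y^2\operatorname{Var}_y(v)\,dy\le(1+C\epsilon)\mathcal E_n(v).\tag{4.11}$$

For $\xi\in T_y\mathcal M$, differentiation gives $\xi\cdot\nabla Sv=\tau^{-1}\operatorname{Cov}_y(\xi\cdot x,v)$. Therefore
$$|\nabla Sv|^2\le\Theta\,\frac{\operatorname{Var}_y(v)}\tau,\qquad\Theta(y):=\max_{\xi\in T_y\mathcal M,\,|\xi|=1}\frac1\tau\sum_ip_i(y)(\xi\cdot(x_i-y))^2.\tag{4.12}$$
On $\mathcal G$, Lemma 4.1 gives $Y=(1+O(\zeta))\sqrt\mu$ and $\Theta=1+O(\zeta)$. On all of $\mathcal M$,
$$Y(1+\Theta)\lesssim e^{C\eta r^2}\sqrt\mu,\qquad Y\gtrsim e^{-C(\eta+\vartheta^2)r^2}\sqrt\mu.\tag{4.13}$$
The upper bound is Lemma 4.1. For the lower bound, keep only the points in the ball of (R2) and use (4.1). By (4.4), $(1+C\epsilon)\mu\Theta/Y^2\le W$. So (4.9) follows from (4.11) and (4.12).

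For (4.10), start from (4.8) with $C$ so large that its right side is supported in $\mathcal G$. There we may replace $\mu$ by $Y^2$. Using $(Sv)^2=\sum_ip_iv_i^2-\operatorname{Var}_y(v)$ and (4.11), we get
$$\|(Sv)\circ\Phi\|^2\ge\sum_iv_i^2\int(1-C\alpha r^{\kappa+2})_+Y^2p_i\,dy-C\epsilon\,\mathcal E_n(v).$$
Each integral is nonnegative. When $\alpha r_i^{\kappa+2}$ is small, the $i$-th integral is at least
$$\omega_i\sqrt{\mu_i}\int(1-C\alpha r^{\kappa+2})\sqrt\mu\,G(x_i,y)\,dy\ge(1-C\alpha r_i^{\kappa+2})\,\omega_i\mu_i,$$
by (4.1). Finally, Lemma 4.1 gives
$$m_i\lesssim e^{C\eta r_i^2}\omega_i\mu_i\ \text{ for all }i,\qquad m_i=(1+O(\zeta_i))\,\omega_i\mu_i\ \text{ if }\zeta_i\le1.\tag{4.14}$$
This proves (4.10). ∎

**Lemma 4.5 (Discretization).** *There is a linear map $T:H^1(\mathcal M)\to\mathbb R^n$, with $(Tu)_i$ an average of $u$ over $B(x_i,2h)$, such that*
$$\mathcal E_n(Tu)\le\int W|\nabla u|^2\mu,\tag{4.15}$$
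$$\|T(u\circ\Phi)\|_n^2\ge\int(1-C\alpha r^{\kappa+2})u^2\mu-C\epsilon\,\mathcal E(u).\tag{4.16}$$
*Moreover, $\sum_im_i=1+O(\alpha)$.*

*Proof.* Let $\Pi$ be the nearest-point projection from a tubular neighborhood onto $\mathcal M$. Write points of this neighborhood as $y+w$, with $w$ normal at $y$, and write the volume element as $\mathcal J(y,w)\,dw\,dy$. Let $g_h$ be a smooth radial probability density on the ambient space, rescaled to have support in the ball of radius $h$. Set
$$\tilde u=(u\circ\Pi)*g_h,\qquad(Tu)_i=\tilde u(x_i).$$
For $x\in\mathcal M$ we have $\tilde u(x)=\int\gamma(x,y)u(y)\,dy$, where $\gamma(x,y)=\int g_h(y+w-x)\mathcal J\,dw$. This function vanishes for $|x-y|\ge2h$. By parity, $\gamma(\cdot,y)$ is a kernel at $y$.

*Long edges.* Fix a small $s_0$ and a smooth cutoff $\chi$ equal to $1$ on $[0,s_0]$ and to $0$ on $[2s_0,\infty)$. Split $\mathcal E_n$ using the weights $\chi(|x_i-x_j|)$ and $1-\chi(|x_i-x_j|)$. We have
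$$\omega(\mathcal M)\lesssim1,\qquad\frac{\max\mu}{\min\mu}\le e^{C\eta/\epsilon},\qquad(\operatorname{osc}_{\mathcal M}\tilde u)^2\lesssim h^{-d}\int|\nabla u|^2.$$
The second part is therefore at most $Ch^{-C}e^{(C\eta-s_0^2)/\epsilon}\mathcal E(u)\lesssim\epsilon\,\mathcal E(u)$.

*Short edges.* Integrate $\nabla\tilde u$ along the chord $x_t=(1-t)x+tx'$ and apply Jensen's inequality. The first part is then at most $\int Q|\nabla u|^2\mu$, where
$$Q(y)=\iint F_y(x,x')\frac{\sqrt{\mu(x)\mu(x')}}{\mu(y)}\,d\omega(x)\,d\omega(x'),$$
$$F_y(x,x')=\frac{2\chi(|x-x'|)\,k_\epsilon(x,x')}{\epsilon(\pi\epsilon)^{d/2}}\int_0^1\!\!\int\big(\xi\cdot D\Pi(y+w)(x'-x)\big)^2g_h(y+w-x_t)\,\mathcal J\,dw\,dt,$$
and $\xi$ is the unit vector in the direction of $\nabla u(y)$.

On the support of $F_y$, both $|x-y|$ and $|x'-y|$ are at most $2h+2|x-x'|$. So $k_\epsilon$ supplies the Gaussian envelope for $F_y$ and its derivatives. In the flat case,
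$$\iint F_y\,dx\,dx'=\frac2\epsilon(\pi\epsilon)^{-d/2}\int_{\mathbb R^d}e^{-|s|^2/\epsilon}(\xi\cdot s)^2ds=1.$$
By parity, $F_y$ is a two-variable kernel at $y$. Lemma 4.1 and (4.4) give $Q+C\epsilon\le W$, which proves (4.15).

*Norms.* Let $\tilde m(y)=\sum_im_i\gamma(x_i,y)$. By (4.14) and Lemma 4.1, $\tilde m=(1+O(\zeta))\mu$ on $\mathcal G$, and $\tilde m\le W\mu$ everywhere. The Poincaré inequality on $B(x_i,2h)$ gives
$$(Tu)_i^2\ge\int\gamma(x_i,y)u^2dy-Ch^{2-d}\int_{B(x_i,2h)}|\nabla u|^2.$$
Multiply by $m_i$ and sum over the indices with $\zeta_i\le1$. By (4.1), (4.2) and (4.14),
$$\|Tu\|_n^2\ge\int(1-C\zeta)_+u^2\mu-C\epsilon\,\mathcal E(u).$$
Applying this to $u\circ\Phi$ and using (4.7) and (4.8) gives (4.16).

Finally, $\sum_im_i=\int\tilde m\le\int W\mu\le1+C\alpha$. The matching lower bound follows from (4.16) and Lemma 4.2 with $u=1$. ∎

### 4.4 Rates and committors: proof of Theorem 3.1(a)

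Regularity persists when $\alpha$ increases. We may therefore replace $\alpha$ by $\alpha+C_3\beta^{-p}\sqrt{\epsilon\log(1/\epsilon)}$, with $C_3$ large, and prove that the errors are $O(\alpha)$.

*Boundary values.* By (4.1), (4.2) and (4.13),
$$\sum_{|x_i-y|\ge s}p_i(y)\lesssim\exp\big(C(\eta+\vartheta^2)r(y)^2-s^2/h^2\big).$$
This is at most $\epsilon$ for $s=Ch\big(\sqrt\beta+\sqrt{\log(1/\epsilon)}\big)$. The length $s$ is at least $2h$, and it is small when $\eta$ is small.

On a fixed collar of $\partial A$, the derivative of $V$ in the outward normal direction is bounded below. There $r\gtrsim\sqrt\beta$, and $\Phi$ decreases the signed distance to $\partial A$ by at least
$$ca\gtrsim\min(1,\alpha\beta^{\kappa/2})\gtrsim\min(1,C_3s).$$
Points deeper in $A$ move by at most $Ca_0$, which we take small compared with the collar. For $C_3$ large and $\eta$ small, $\Phi$ therefore maps the $s$-neighborhood of $A$ to points of $A$ at distance more than $s$ from its complement. The same holds for $B$. Both sets contain data points, by (R2).

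*The rate.* The vector $T(q\circ\Phi)$ equals $0$ on $A$ and $1$ on $B$. By (4.15) and (4.7),
$$\mathcal E_n(q_n)\le\mathcal E_n(T(q\circ\Phi))\le(1+C\alpha)\mathcal E(q).$$
Conversely, let $f$ be $(Sq_n-\epsilon)/(1-2\epsilon)$ truncated to $[0,1]$. Then $f\circ\Phi$ is admissible. By (4.7) and (4.9),
$$\mathcal E(q)\le\mathcal E(f\circ\Phi)\le(1+C\alpha)\mathcal E_n(q_n).$$
Since $\sum_im_i=1+O(\alpha)$, we obtain $|\nu_n/\nu-1|\lesssim\alpha$.

*The committor.* Every admissible $u$ satisfies $\mathcal E(u-q)=\mathcal E(u)-\mathcal E(q)$. Both $f\circ\Phi$ and $q\circ\Phi$ are admissible and have energy at most $(1+C\alpha)\mathcal E(q)$. So, with $g=(f-q)\circ\Phi$,
$$\mathcal E(q\circ\Phi-q)+\mathcal E(g)\lesssim\alpha\,\mathcal E(q).\tag{4.17}$$
The function $g$ vanishes on $A\cup B$, and $|g|\le1$. Testing the equation for $q$ with $g^2(q-\frac12)$ gives $\int g^2|\nabla q|^2\mu\le\int|g||\nabla g||\nabla q|\mu$. Hence
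$$\int g^2|\nabla q|^2\mu\le\mathcal E(g).\tag{4.18}$$

Let $\sigma'$ be the image of $\sigma$ under $\Phi^{-1}$. By (4.5),
$$1\le\frac{\mathcal E(q\circ\Phi)}{\mathcal E(q)}\le(1+C\alpha)\int e^{-ar^2/4}d\sigma',$$
so $\sigma'(ar^2>1)\lesssim\alpha$. Where $ar^2\le1$, (4.6) gives $\mathcal E(q)\,d\sigma'\lesssim|\nabla(q\circ\Phi)|^2\mu\,dx$. Using (4.17) and (4.18),
$$\int(f-q)^2d\sigma=\int g^2d\sigma'\lesssim\alpha+\frac{\int g^2|\nabla q|^2\mu+\mathcal E(q\circ\Phi-q)}{\mathcal E(q)}\lesssim\alpha.$$
Since $|f-Sq_n|\lesssim\epsilon$, the proof is complete. ∎

### 4.5 Eigenvalues: proof of Theorem 3.1(b)

We must exclude spurious slow modes on isolated data points. Let $\bar r=\min(r,\eta^{-1/2})$.

**Lemma 4.6.** *Let $\vartheta\le c\sqrt\eta$. If $v$ lies in the span of the eigenvectors of $-L_n$ with eigenvalue at most $2\Lambda$, then $\|\bar r^kv\|_n\le C_k\|v\|_n$ for every integer $k\ge0$.*

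*Proof.* *Step 1: jump lengths.* Take $x_i$ as the base point and put $z_j=|x_j-x_i|/h$. The entries $P_{ij}$ are proportional to
$$\omega_je^{-z_j^2}\sqrt{\mu_j/\mu_i}.\tag{4.19}$$
By (R2), the sum of (4.19) over $j$ is at least $ch^de^{-C\eta r_i^2}$. Together with (4.1) and (4.2), this gives $\sum_jP_{ij}e^{z_j^2/2}\lesssim e^{C\eta r_i^2}$. Hence $\sum_jP_{ij}z_j^k\le C_k(1+\sqrt\eta\,r_i)^k$.

We have $|\bar r_j/\bar r_i-1|\le|r_j/r_i-1|\lesssim\sqrt\eta\,z_j/r_i$. It follows that
$$\sum_jP_{ij}\Big(\frac{r_j}{r_i}-1\Big)^2\lesssim\eta,\qquad\sum_jP_{ij}(\bar r_j^k-\bar r_i^k)^2\le C_k\,\eta\,\bar r_i^{2k}.\tag{4.20}$$

*Step 2: steep points.* Let $\mathcal F=\{i:\sqrt\eta\,r_i\ge R\}$, where $R$ is a large constant. For $i\in\mathcal F$ we have $h|b|\asymp\sqrt\eta\,r_i$. Apply (R2) at $\exp_{x_i}(\epsilon b/4)$. For $R$ large and $c$ small, the points of that ball satisfy
$$(x_j-x_i)/h=hb/4+w,\qquad|w|\le h|b|/50.$$
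At these points, the exponent in (4.19) is
$$\epsilon|b|^2/16-|w|^2+O(\eta\epsilon|b|^2)\ge\epsilon|b|^2/20.$$
So the sum of (4.19) is at least $ch^de^{cR^2}$, while the terms with $V_j\ge V_i$ contribute $O(h^d)$. Fix $R$ so that
$$\sum_{j:\,V_j\ge V_i}P_{ij}\le\tfrac1{10}\qquad\text{for all }i\in\mathcal F.$$

Now use $v_i^2\le2(v_i-v_j)^2+2v_j^2$ on the edges with $V_j<V_i$. For any vector $v$,
$$\tfrac9{10}\sum_{i\in\mathcal F}m_iv_i^2\le\epsilon\,\mathcal E_n(v)+2\sum_jm_jv_j^2\sum_{i\in\mathcal F:\,V_i>V_j}P_{ji}.$$
If $j\in\mathcal F$, the inner sum is at most $\frac1{10}$. Otherwise it is $O(\eta\bar r_j^2)$. This is trivial when $r_j\ge\eta^{-1/2}$, and it follows from (4.20) and Chebyshev's inequality when $r_j<\eta^{-1/2}$. Dividing by $\eta$ gives
$$\sum_{i\in\mathcal F}m_i\bar r_i^2v_i^2\lesssim\beta^{-1}\mathcal E_n(v)+\sum_{i\notin\mathcal F}m_i\bar r_i^2v_i^2.\tag{4.21}$$

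*Step 3: the remaining points.* On $\mathcal H=\{\sqrt\eta\,r\le4R\}$, (4.13) gives $Y^2\asymp\mu$ and $\Theta\lesssim1$. For $i\notin\mathcal F$,
$$m_i\lesssim\omega_i\mu_i\lesssim\int_{B(x_i,h)}Y^2p_i\,dy.$$
Take a cutoff $\chi$ supported in $\mathcal H$, equal to $1$ where $\sqrt\eta\,r\le2R$, and with $\beta^{-1}|\nabla\chi|^2\lesssim1$. Apply (4.3) to $\chi Sv$, and use (4.11) and (4.12):
$$\begin{aligned}\sum_{i\notin\mathcal F}m_i\bar r_i^2v_i^2&\lesssim\int\chi^2r^2Y^2\big((Sv)^2+\operatorname{Var}_y(v)\big)\\&\lesssim\int_{\mathcal H}\big((Sv)^2+\beta^{-1}|\nabla Sv|^2\big)\mu+\frac\tau\eta\,\mathcal E_n(v)\lesssim\|v\|_n^2+\beta^{-1}\mathcal E_n(v).\end{aligned}$$
With (4.21), this proves for every $v$ the discrete analogue of (4.3):
$$\|\bar rv\|_n^2\lesssim\|v\|_n^2+\beta^{-1}\mathcal E_n(v).$$

*Step 4: iteration.* For $\varphi=\bar r^k$,
$$\beta^{-1}\mathcal E_n(\varphi v)=-\sum_im_i\varphi_i^2v_i(L_nv)_i+\frac2\eta\sum_{i,j}K_{ij}v_iv_j(\varphi_i-\varphi_j)^2.$$
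By (4.20), the last term is at most $C_k\|\varphi v\|_n^2$. The induction in Lemma 4.2 now applies without change. ∎

*Proof of Theorem 3.1(b).* Suppose that $\lambda_k\le2\Lambda$, and let $u$ lie in the span of the first $k+1$ eigenfunctions. By (4.7) and Lemmas 4.2 and 4.5,
$$\mathcal E_n(T(u\circ\Phi))\le(1+C\alpha)\mathcal E(u),\qquad\|T(u\circ\Phi)\|_n^2\ge(1-C\alpha)\|u\|^2.$$
Here we used $\epsilon\,\mathcal E(u)\le\eta\lambda_k\|u\|^2$. The map is therefore injective on this span, and the min–max principle gives $\lambda_k^{(n)}\le(1+C\alpha)\lambda_k$.

Suppose next that $\lambda_k^{(n)}\le2\Lambda$, and let $v$ lie in the span of the first $k+1$ eigenvectors. Since $\alpha\ge\eta$, we have $\min(1,\alpha r^{\kappa+2})\le\alpha\bar r^{\kappa+2}$. By (4.7) and Lemmas 4.4 and 4.6,
$$\mathcal E((Sv)\circ\Phi)\le(1+C\alpha)\mathcal E_n(v),\qquad\|(Sv)\circ\Phi\|^2\ge(1-C\alpha)\|v\|_n^2.$$
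Hence $\lambda_k\le(1+C\alpha)\lambda_k^{(n)}$.

If either eigenvalue is at most $\Lambda$, one of these inequalities shows that both are at most $2\Lambda$. Then both inequalities apply, and (1.2) follows. ∎

### 4.6 Sampling: proofs

We use a greedy net of variable radius. Let $s(\cdot)$ be a small positive function with a small Lipschitz constant. Repeatedly choose a point $y_l$ outside the previous balls $B(y_k,s(y_k))$. The balls $B(y_l,s(y_l)/3)$ are disjoint. So the procedure stops after $\asymp\int s^{-d}$ steps, with a cover of $\mathcal M$ whose doubled balls have bounded overlap.

To verify (R1), it suffices to consider such a net $\{y_l\}$ of constant radius $h$ and to prove
$$\Big|\int f\,d\omega-\int f\,dx\Big|\lesssim\alpha\,r(y_l)^dh^d\tag{4.22}$$
for $f$ supported in $B(y_l,2h)$ with $h^j|\nabla^jf|\le1$ for $j\le d+2$. The general case follows from a partition of unity and (4.1). By (4.2), the bound (4.22) is automatic unless $\alpha r(y_l)^d$ is small.

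*Proof of Theorem 3.2.* Put $\mathcal N(y)=n\rho(y)h^d$. The definition of $\alpha_0$ gives
$$\log n/\mathcal N\le\alpha_0^2r^d.$$
Since $D(\rho)\ge N_\beta(V)\gtrsim1$, the hypothesis also forces $n$ to be large.

By Assumption 2 and Taylor expansion,
$$\int k_\epsilon(y,x)\rho(x)\,dx=(\pi\epsilon)^{d/2}\rho(y)(1+O(\eta)).$$
Apply Bernstein's inequality conditionally on each $x_i$ and take a union bound. With probability at least $1-n^{-4}$, for all $i$,
$$\Big|\sum_jk_\epsilon(x_i,x_j)-\pi^{d/2}\mathcal N_i\Big|\lesssim\eta\,\mathcal N_i+\sqrt{\mathcal N_i\log n}+\log n.\tag{4.23}$$

For (R2), let $s=h(1+\vartheta r)$ and $\vartheta=C_*\alpha_0^{2/d}$. Then $n\rho s^d\ge C_*^d\log n$, so the greedy net of radius $s/4$ has $O(n)$ balls. Since $s\le2\sqrt\eta\,\ell$, the density $\rho$ varies by a bounded factor on each ball. For large $C_*$, Chernoff's bound shows that every ball contains at least $cn\rho s^d$ points, with probability at least $1-n^{-4}$. By (4.23), each of these points has $\omega_i\gtrsim h^d/(n\rho s^d)$. Every $B(y,s(y))$ contains a ball of the net, which proves (R2).

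For (4.22), put $\alpha=\eta+\alpha_0$ and consider the balls where $\alpha r(y_l)^d$ is small. On them $\mathcal N\ge\log n$, so there are $O(n)$ such balls. By (4.23), their points satisfy
$$\omega_i=\frac{1+O(\alpha r_i^{d/2})}{n\rho_i}.$$
We may thus replace $\omega_i$ by $1/(n\rho_i)$.

In a chart rescaled by $h$, expand $f$ in a Fourier series $\sum_{k\in\mathbb Z^d}\hat f_ke_k$, where $|\hat f_k|\lesssim(1+|k|)^{-d-2}$. Bernstein's inequality gives
$$\Big|\sum_{x_i\in B(y_l,2h)}\frac{e_k(x_i)}{n\rho_i}-\int_{B(y_l,2h)}e_k\,dx\Big|\lesssim(1+|k|)\,h^d\sqrt{\frac{\log n}{\mathcal N(y_l)}}$$
except with probability $O(n^{-6(1+|k|)})$. A union bound over $l$ and $k$, followed by summation of the series, proves (4.22) for all $f$ at once. ∎

*Proof of Theorem 3.3.* (a) Run the greedy net with radius $\delta\ell$, where $\delta$ is a small constant. This requires one evaluation of $\nabla V$ at each of its $\asymp N_\beta(V)$ centers $y_l$. Let $\chi\ge0$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Set
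$$\tilde\rho(x)=\sum_l\ell(y_l)^{-d}\,\chi\Big(\frac{|x-y_l|}{\delta\ell(y_l)}\Big).$$
Bounded overlap gives $\tilde\rho\asymp\ell^{-d}$ and $|\nabla^j\tilde\rho|\lesssim\ell^{-d-j}$ for $j=1,2$. Normalizing $\tilde\rho$ proves (a).

(b) Fix a small $\eta$ and let $\epsilon=\eta/\beta$. Form the greedy net of radius $\eta^{3/2}\tilde\rho^{-1/d}\asymp\eta hr$, which requires no further evaluations. Partition $\mathcal M$ into cells, each contained in a ball of the net and containing the concentric ball of one third the radius.

Let $\varrho=\eta^{-3d/2-1}\tilde\rho$. Place $\lceil\int_U\varrho\rceil\asymp\eta^{-1}$ distinct points in each cell $U$. The total number of points is $O(\eta^{-3d/2-1}N_\beta(V))$.

Suppose that $\eta r(y)\le1$ and $|f|+h|\nabla f|\lesssim e^{-z}$. A cell at distance $hz$ from $y$ has diameter $O(\eta h(r(y)+z))$, and on it $\varrho\lesssim\varrho(y)e^{z/4}$. Comparing sums with integrals cell by cell gives
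$$\sum_if(x_i)=\int f\varrho\,dx+O\big(\eta\,r(y)\varrho(y)h^d\big).$$
Taking $f=k_\epsilon(x_i,\cdot)$ shows that $\omega_i=(1+O(\eta r_i))/\varrho_i$ where $\eta r_i$ is small. Applying the same estimate to $f\varrho(y)/\varrho$ then proves (4.22) with $\alpha=\eta$.

Let $s=h(1+C\eta r(y))$ with $C$ large. The ball $B(y,s)$ is much wider than the nearby cells, so it contains at least $c\varrho(y)s^d$ points. The kernel sum at each of them is $O(\varrho(y)s^d)$. Indeed, $\varrho\asymp\varrho(y)$ within distance $c\ell(y)$, and beyond that distance the Gaussian decay dominates the global bound $\varrho\lesssim r(y)^d\varrho(y)$. So (R2) holds with $\vartheta=C\eta\le c\sqrt\eta$.

Both parts of Theorem 3.1 now apply, with errors $O(\sqrt{\eta\log(1/\eta)})$. For $t\le1$, take $\eta=ct^3$. ∎

### 4.7 Lower bounds: proofs

*Proof of Theorem 3.4.* A chain with $n$ states has $n$ eigenvalues. By Theorem 3.3(b), $V$ therefore has at most $CN_\beta(V)$ eigenvalues in $[0,1]$.

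The greedy net of radius $\delta\ell$ provides $M_0\ge cN_\beta(V)$ disjoint balls $B(y_l,\delta\ell(y_l)/3)$. Suppose that the algorithm makes fewer than $M_0/2$ queries on $V$. At least $M_0/2$ balls then contain no query. We modify $V$ inside each of these balls in two stages.

First replace $V$ by $V-\chi_l(V-V(y_l))$, where $\chi_l$ is a standard cutoff supported in the ball and equal to $1$ on the ball of half the radius. On the ball, $|\nabla V|\lesssim\ell(y_l)$ and $|V-V(y_l)|\lesssim\ell(y_l)^2$, so the Hessian remains bounded. The new potential is constant on a ball of radius at least $c\beta^{-1/2}$.

Next, choose $M_1$ disjoint balls of radius $s=cM_1^{-1/d}\beta^{-1/2}$ in this flat region. In each, subtract $H/\beta$ times a cutoff equal to $1$ up to radius $s/4$ and supported within radius $s/2$. Take a trial function equal to $1$ up to radius $s/2$, supported within radius $s$, and with gradient $O(1/s)$. Its Rayleigh quotient is at most
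$$C\beta^{-1}s^{-2}e^{-H}\le C'M_1^{2/d}e^{-H}.$$

Choose the constant $M_1$ so that $M_0M_1/2>CN_\beta(V)$. Then choose $H$ so that the quotient is at most $1/5$. The resulting potential $V'$ lies in a class $\mathcal V_{\Lambda'}$ that does not depend on $\beta$ or $V$.

The trial functions have disjoint supports, so $V'$ has at least $M_0M_1/2$ eigenvalues in $[0,1/5]$. Some index $k$ therefore satisfies $\lambda_k(V')\le1/5$ and $\lambda_k(V)>1$. The algorithm receives the same answers on $V$ and $V'$, and no output is within a factor of $2$ for both. This is a contradiction. ∎

*Proof of Theorem 3.5.* Suppose that the rates of $V$ and $V'$ differ by a factor greater than $4$. Then the two sets of correct outputs are disjoint. Under any coupling, the runs on $V$ and $V'$ must differ with probability at least $1/2$.

Let $x_0\in A$ be a global minimum. It lies in the interior of $A$ by Assumption 3. Nondegeneracy gives $Z\lesssim\beta^{-d/2}e^{-\beta V(x_0)}$.

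Put $s_j=4^jR\beta^{-1/2}$ and choose $y_j$ with $|y_j-x_0|=3s_j$. For $0\le j\le c\log\beta$, the balls $B(y_j,s_j)$ are disjoint and lie in the interior of $A$. On the $j$-th ball, $V\le V(x_0)+C's_j^2$.

Define $V^{(j)}$ by subtracting from $V$ the quantity $(C'+1)s_j^2$ times a cutoff supported in this ball and equal to $1$ on the ball of half the radius. The Hessian of $V^{(j)}$ is uniformly bounded. Its partition function is at least
$$cs_j^d\,e^{-\beta V(x_0)+\beta s_j^2},$$
which exceeds $4Z$ when the constant $R$ is large. The potential is unchanged outside $A$, so the committor is unchanged and the rate falls by a factor greater than $4$.

The run on $V$ must therefore query each of these balls with probability at least $1/2$. Summing over $j$ proves (a). In case (b), the probability of querying the ball with $j=0$ is $O(n\|\rho\|_\infty\beta^{-d/2})$, which proves (b).

For (c), take a thin collar just outside $A$, disjoint from $B$, on which $|\nabla V|\ge c$. On it, $V\ge\min V+c'$. Let $V'=V+H\chi$, where $H=\operatorname{osc}V+1$ and $\chi\ge0$ is supported in the collar and equals $1$ on a smaller shell surrounding $A$.

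A trial function that varies only in this shell shows that the rate of $V'$ is $O(e^{-\beta})$ times that of $V$. On the other hand, the collar has Gibbs measure $O(\beta^{d/2}e^{-c'\beta})$, and the two Gibbs measures differ by that order in total variation. The runs can thus be coupled to agree except with probability $O(n\beta^{d/2}e^{-c'\beta})$. This proves (c). ∎

## 5 Test problems

We evaluate $N_\beta(V)$ analytically for several fixed landscapes as $\beta\to\infty$. By Theorems 3.3 and 3.4, this is the optimal cost of computing their low-lying spectra.

### 5.1 Morse potentials

Here $|\nabla V|$ is comparable to the distance to the finite critical set, so
$$N_\beta(V)\asymp\int_0^1\frac{s^{d-1}\,ds}{(\beta^{-1}+s^2)^{d/2}}\asymp\log\beta$$
in every dimension. The optimal cloud places a comparable number of points in each dyadic shell around each critical point, down to the thermal length $\beta^{-1/2}$. At a fixed distance from the critical set, the number of points stays bounded while the kernel width tends to zero. The kernel density estimate is inconsistent there, yet the rate is accurate.

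### 5.2 Degenerate landscapes

If $V$ is Morse–Bott and its largest critical manifold has dimension $k\ge1$, integration in the normal directions gives $N_\beta(V)\asymp\beta^{k/2}$. The exponent is set by the dimension of the critical set.

A quartic saddle, with local form $-x_1^4+x_2^2+\dots+x_d^2$, contributes
$$\int_{-1}^1\frac{dx_1}{\beta^{-1/2}+|x_1|^3}\asymp\beta^{1/3}.$$

If $V$ is constant on an open set, then $N_\beta(V)\asymp\beta^{d/2}$. This is the largest possible order, and in this case the uniform density is optimal up to a constant.

## 6 Conclusion

TMDmap computes exponentially small rates and eigenvalues to relative accuracy with a bandwidth of order $\beta^{-1}$ and a number of points of order $N_\beta(V)$. The density $(\beta^{-1}+|\nabla V|^2)^{-d/2}$ answers the sampling question of [22] as far as the dependence on temperature and landscape is concerned. For the low-lying spectrum, no deterministic method improves on this cost by more than a constant for any potential.

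The results have several limits. The constants depend on the dimension, and we do not claim that the dependence on the tolerance is optimal. The committor estimate is a mean-square bound on the transition region, and it and the rate estimate require trapping sets. For a single rate, our upper and lower bounds match for Morse potentials with a global minimum in $A$. For other landscapes, parts of the critical set may be irrelevant to that rate, and the exact cost remains open.
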